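# A short proof of the Friedlander–Iwaniec theorem on close primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander and Iwaniec, following Zhang, proved that a positive proportion of the almost-prime translates of an admissible $k$-tuple contain two primes, provided $k$ is large ($k=175561$ suffices). We give a short proof for every $k\ge 103$, quoting only the Bombieri–Vinogradov theorem and Mertens' estimates. We build weights of Maynard–Tao type from local functions whose correlations are all nonnegative, so that two elementary inequalities replace the usual evaluation of the sieve sums. We also use a test function whose sieve ratio is exactly $55k/(12(k+15))$, so that no numerical optimisation or concentration estimate is needed.

## 1. Introduction

A set $\mathcal H=\{h_1,\dots,h_k\}$ of $k$ integers is *admissible* if it misses a residue class modulo every prime. Put
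$$Q(n)=(n-h_1)\cdots(n-h_k),\qquad P(w)=\prod_{p<w}p .$$
Given $w$, call $n$ *rough* if $(Q(n),P(w))=1$.

**Theorem.** *For each $k\ge103$ there is a $b_0=b_0(k)$ with the following property. Let $\mathcal H$ be admissible of size $k$, let $b\ge b_0$, let $N$ be sufficiently large in terms of $\mathcal H$ and $b$, and put $w=N^{1/b}$. Then:*

*(i) there are $\gg N(\log N)^{-k}$ rough $n\in(N,2N)$ for which at least two of the $n-h_i$ are prime;*

*(ii) there are $\ll N(\log N)^{-k}$ rough $n\in(N,2N)$ in all.*

*Consequently*
$$\sum_{\substack{N<n<2N\\ (Q(n),P(w))=1}}\ \sum_{i\ne j}\Lambda(n-h_i)\Lambda(n-h_j)\asymp N(\log N)^{2-k}. \tag{1}$$
*The implied constants depend on $\mathcal H$ and $b$.*

Formula (1) is the Main Theorem of Friedlander and Iwaniec [FI]. Their Prime Gaps Theorem, $p_{n+1}-p_n\le 2\,448\,798$ infinitely often, also follows. Indeed, the $103$ primes from $p_{28}=107$ to $p_{130}=733$ miss the class $0$ modulo each prime $p\le103$. They therefore form an admissible set, and $p_{n+1}-p_n\le626$ infinitely often.

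### Previous work

Zhang [Z] first proved bounded gaps between primes. He combined the method of Goldston, Pintz and Yıldırım [GPY] with a distribution estimate going beyond the Bombieri–Vinogradov theorem. The proof in [FI] follows Zhang, and uses the dispersion method and the Riemann hypothesis for varieties over finite fields.

Maynard [M] and, independently, Tao showed that multidimensional sieve weights make the Bombieri–Vinogradov theorem sufficient. Maynard obtained $k=105$ and gaps at most $600$. Pintz [Pi] added the roughness condition and the count in (i) to Maynard's argument. The combination of [M] and [Pi] is the simplest earlier proof of (1) that I know. Polymath [Po] gives a Fourier-analytic treatment of the same sieve.

With heavier computation the gap was reduced to $246$ in [Po]. In 2026 preprints, which also use estimates of Zhang's type, it was reduced to $240$ by Stadlmann [S] and to $186$ by OpenAI [O]. The contribution of this paper is a simpler proof, and no numerical record is claimed.

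### What is new

We keep the weighted pigeonhole argument of [GPY], and the idea of Maynard and Tao that the weights should depend on $k$ divisors separately. The functionals $I$ and $J$ below are theirs. The differencing in Step 2 of Section 5 goes back to Selberg and is used in [Pi]. Step 4 is Selberg's upper bound sieve. Two ingredients are, to my knowledge, new.

**1. Local functions with nonnegative correlations.** Maynard's weights can be written in terms of the functions equal to $-1$ on the class $h_i \bmod p$ and to $1/(p-1)$ elsewhere. These are negatively correlated. We make the function vanish on the other classes $h_j$, and keep its mean equal to zero. All correlations then become nonnegative, both over integers and over shifted primes. The upper bound we need follows from $2xy\le x^2+y^2$, and the lower bound follows by discarding terms (Lemma 2).

**2. An exactly integrable test function.** We use
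$$(1-t_1-\dots-t_k)_+\,(t_1\cdots t_k)^{-2/5}.$$
Products of decreasing factors $1/(1+At_i)$ appear in [M] and [L]. With a pure power, homogeneity reduces the calculation to a beta integral (Lemma 1).

The table shows what these two changes remove.

| Step | In [M] and [Pi] | Here |
|---|---|---|
| Sum of the weights | Diagonalisation, with Möbius inversion of the cross-coprimality conditions [M, §5] | Lemma 2(a) |
| Sum over primes | A second diagonalisation, and a comparison of the two sets of variables [M, §5] | Discard nonnegative terms |
| Sums to integrals | A quoted mean value theorem for multiplicative functions, iterated [M, §6] | The harmonic series |
| Sieve ratio above $4$ | A second moment argument for large $k$, or a computer eigenvalue calculation [M, §§7–8] | $55k>48(k+15)$ |
| Small prime factors | A further diagonalisation [Pi, §3] | Lemma 2(a) again |
| Upper bound (ii) | A quoted sieve theorem | Lemma 2(a) again |

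The Fourier expansions, zeta-function asymptotics and tensor-product approximations of [Po] are not needed either.

### Quoted results and notation

We use Mertens' bounds
$$\sum_{p\le x}\frac1p\le\log\log x+O(1),\qquad \sum_{p\le x}\frac{\log p}{p}\ll\log x .$$
We also use the Bombieri–Vinogradov theorem [D, Ch. 28], in the following standard form. Let $X=\int_N^{2N}dt/\log t\sim N/\log N$ and
$$E(q)=1+\max_{(a,q)=1}\Big|\#\{N<p<2N:\ p\equiv a \ (\mathrm{mod}\ q)\}-\frac X{\varphi(q)}\Big| .$$
Then, for fixed $\vartheta<1/2$ and $A>0$,
$$\sum_{q\le N^{\vartheta}}E(q)\ll N(\log N)^{-A}. \tag{BV}$$

The letter $p$ denotes a prime, and $\omega(q)$ is the number of distinct prime factors of $q$. All sums over $n$ are restricted to $N<n<2N$. Constants in $O_k$ and $\ll_k$ depend only on $k$. Other implied constants, and the rate of decay in $o(\cdot)$, may depend on all the fixed parameters.

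## 2. The test function

For a nonnegative function $F$ on $[0,\infty)^k$, put
$$I(F)=\int F^2\,dt_1\cdots dt_k,\qquad J(F)=\int\Big(\int F\,dt_1\Big)^2dt_2\cdots dt_k .$$

**Lemma 1.** *Let $k\ge103$. There are a number $\theta\in(0,1/4)$ and a symmetric Lipschitz function $F:[0,\infty)^k\to[0,1]$, vanishing when $t_1+\dots+t_k\ge1$, such that*
$$\delta:=k\theta J(F)-I(F)>0 .$$

*Proof.* Consider first $F_0=(1-t_1-\dots-t_k)_+\,(t_1\cdots t_k)^{-2/5}$. For $u=1-t_2-\dots-t_k>0$, the integrations over $t_1$ give
$$\int_0^u(u-t)^2t^{-4/5}dt=\frac{125}{33}u^{11/5},\qquad \Big(\int_0^u(u-t)t^{-2/5}dt\Big)^2=\frac{625}{576}u^{16/5}.$$
By homogeneity, the integral of $(t_2\cdots t_k)^{-4/5}$ over $t_2+\dots+t_k\le s$ equals $cs^\gamma$, where $\gamma=(k-1)/5$ and $0<c<\infty$. In terms of Euler's beta function we therefore have
$$I(F_0)=\frac{125}{33}\,c\gamma\, B\Big(\gamma,\frac{16}5\Big),\qquad J(F_0)=\frac{625}{576}\,c\gamma\, B\Big(\gamma,\frac{21}5\Big).$$
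Since $B(x,y+1)=\frac{y}{x+y}B(x,y)$,
$$\frac{kJ(F_0)}{I(F_0)}=k\cdot\frac{55}{192}\cdot\frac{16}{k+15}=\frac{55k}{12(k+15)} .$$
This exceeds $4$ exactly when $7k>720$, that is, when $k\ge103$.

The functions $F_\eta=(1-t_1-\dots-t_k)_+\prod_i(t_i+\eta)^{-2/5}$ are symmetric, bounded and Lipschitz, and they increase to $F_0$ as $\eta\downarrow0$. By monotone convergence, $kJ(F_\eta)>4I(F_\eta)$ for some $\eta>0$. Take $F=F_\eta/\max F_\eta$, and take $\theta$ close enough to $1/4$. ∎

From now on $F$, $\theta$ and $\delta$ are fixed in terms of $k$, and $R=N^\theta$.

## 3. The weights

Let $D\ge 2k$ be a fixed integer exceeding every $|h_i-h_j|$, and put $W=\prod_{p\le D}p$. For $p>D$ the $h_i$ are distinct modulo $p$, and we define
$$\psi_{p,i}(n)=\begin{cases}-1&\text{if } n\equiv h_i \pmod p,\\ 0&\text{if } n\equiv h_j\pmod p\text{ for some }j\ne i,\\ 1/(p-k)&\text{if } p\nmid Q(n).\end{cases}$$

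For a tuple $\mathbf d=(d_1,\dots,d_r)$ of positive integers, the plain letter $d$ denotes the product $d_1\cdots d_r$. Let $\mathcal T_r$ be the set of $r$-tuples for which $d$ is squarefree and coprime to $W$. For such $d$ put
$$\nu(d)=\prod_{p\mid d}\frac1{p-k}.$$
By *coefficients* we mean any function $y:\mathcal T_k\to[-1,1]$ supported on $d\le R$. Define
$$\Psi_{\mathbf d}(n)=\prod_{i=1}^k\prod_{p\mid d_i}\psi_{p,i}(n),\qquad f_y(n)=\sum_{\mathbf d\in\mathcal T_k}y(\mathbf d)\Psi_{\mathbf d}(n).$$
Our sieve weights will be the squares $f_y(n)^2$.

Write $\mathbb E$ for the mean when the residues $n\bmod p$, for $p>D$, are independent and uniformly distributed. Write $\mathbb E_i$ for the mean when they are independent and uniformly distributed over the $p-1$ classes other than $h_i$.

**Lemma 2.** *(a) For any coefficients $y$,*
$$\mathbb E f_y^2\le\sum_{\mathbf d\in\mathcal T_k}y(\mathbf d)^2\nu(d).$$
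*(b) If $y\ge0$, then*
$$\mathbb E_1f_y^2\ge\sum_{(e_1,d_1,\dots,d_k)\in\mathcal T_{k+1}}\frac{y(d_1,d_2,\dots,d_k)\,y(e_1,d_2,\dots,d_k)}{e_1d_1d_2\cdots d_k}.$$

*Proof.* Expand the square. In either case the mean of $\Psi_{\mathbf d}\Psi_{\mathbf e}$ is a product of local means, one for each prime dividing $de$.

(a) From the definition,
$$\mathbb E\psi_{p,i}=0,\qquad \mathbb E\psi_{p,i}\psi_{p,j}=\frac1p\Big(\mathbf 1_{i=j}+\frac1{p-k}\Big).$$
So $\mathbb E\Psi_{\mathbf d}\Psi_{\mathbf e}$ is nonnegative, and it vanishes unless $e=d$. A tuple $\mathbf e$ with $e=d$ is a choice of an index $j$ for each $p\mid d$. Hence
$$\sum_{\mathbf e}\mathbb E\Psi_{\mathbf d}\Psi_{\mathbf e}=\prod_{p\mid d}\frac1p\Big(1+\frac k{p-k}\Big)=\nu(d).$$
Now apply $y(\mathbf d)y(\mathbf e)\le\frac12\big(y(\mathbf d)^2+y(\mathbf e)^2\big)$ and symmetry.

(b) We have $\psi_{p,i}\psi_{p,j}\ge0$ pointwise for all $i,j$. Also
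$$\mathbb E_1\psi_{p,1}=\frac1{p-1},\qquad\text{and for } i\ne1,\qquad \mathbb E_1\psi_{p,i}=0,\quad \mathbb E_1\psi_{p,i}^2\ge\frac1{p-1}.$$
Thus every term $y(\mathbf d)y(\mathbf e)\,\mathbb E_1\Psi_{\mathbf d}\Psi_{\mathbf e}$ is nonnegative. Keep only those with $(d_1,e_1)=1$ and $e_i=d_i$ for all $i\ge2$. In such a term, each prime $p\mid e_1d_1\cdots d_k$ contributes a local mean of at least $1/p$. ∎

## 4. Two routine estimates

The first estimate passes from the means $\mathbb E$ and $\mathbb E_i$ to sums over $n$.

**Lemma 3.** *The following hold uniformly in the coefficients $y$.*

*(a) If the positive integer $M$ is coprime to $d$ whenever $y(\mathbf d)\ne0$, then for every $v$,*
$$\sum_{n\equiv v\ (M)}f_y(n)^2=\frac NM\,\mathbb Ef_y^2+O_k(N^{1/2}).$$
*(b) If $(Q(v),W)=1$, then*
$$\sum_{\substack{n\equiv v\ (W)\\ n-h_i\ \mathrm{prime}}}f_y(n)^2=\frac X{\varphi(W)}\,\mathbb E_if_y^2+o(N).$$

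*Proof.* Expand the square. The function $\Psi_{\mathbf d}\Psi_{\mathbf e}$ is periodic modulo the squarefree number $q=[d,e]\le R^2$, and we split the sum over $n$ into classes $a\bmod q$. Since $|\psi_{p,i}|\le1$ and $\sum_{a\bmod p}|\psi_{p,i}(a)|=2$, the Chinese remainder theorem gives
$$\sum_{a\bmod q}|\Psi_{\mathbf d}(a)\Psi_{\mathbf e}(a)|\le2^{\omega(q)}.$$
Each $q$ arises from at most $(k+1)^{2\omega(q)}$ pairs $(\mathbf d,\mathbf e)$. Put $K=2(k+1)^2$.

In (a), each class contains $N/(Mq)+O(1)$ of the integers $n$ being summed. This gives the stated main term, with an error
$$\ll\sum_{q\le R^2}K^{\omega(q)}\le N^{2\theta+o(1)}\ll_k N^{1/2}.$$

In (b), a class with $(a-h_i,q)=1$ contains $X/(\varphi(W)\varphi(q))+O(E(Wq))$ of the integers $n$. The other classes contain none, because $n-h_i$ is a prime exceeding $q$. This again gives the stated main term. By the trivial bound $E(Wq)\ll N/\varphi(q)$ and the Cauchy–Schwarz inequality, the error is
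$$\ll\sum_{q\le R^2}\mu^2(q)K^{\omega(q)}E(Wq)\ll\bigg(N\prod_{p\le N}\Big(1+\frac{K^2}{p-1}\Big)\bigg)^{1/2}\bigg(\sum_{q\le WR^2}E(q)\bigg)^{1/2}.$$
The product is $\ll(\log N)^{K^2}$. Since $W$ is fixed and $2\theta<1/2$, (BV) shows that the error is $o(N)$. ∎

The second estimate passes from sums over tuples to integrals. Summing the harmonic series in each reduced class modulo $W$ gives
$$L_x:=\sum_{\substack{m\le x\\ (m,W)=1}}\frac1m=\frac{\varphi(W)}W\log x+O_W(1).$$

**Lemma 4.** *Let $r\le k+1$, and let $G:[0,1]^r\to[0,1]$ be continuous. As $x\to\infty$,*
$$\sum_{\substack{\mathbf d\in\mathcal T_r\\ d_1,\dots,d_r\le x}}\frac1d\,G\Big(\frac{\log d_1}{\log x},\dots,\frac{\log d_r}{\log x}\Big)=L_x^r\Big(\int G+O_k(1/D)+o(1)\Big).$$
*The same holds with $\nu(d)$ in place of $1/d$.*

*Proof.* Choose $d_1,\dots,d_r$ independently from the integers $m\le x$ coprime to $W$, giving $m$ probability $1/(mL_x)$. For $0\le t\le1$ we have $\Pr(d_i\le x^t)=L_{x^t}/L_x\to t$. So the vector $(\log d_i/\log x)_i$ converges in law to the uniform distribution on $[0,1]^r$, and the mean of $G$ tends to $\int G$.

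Clearly $\Pr(m\mid d_i)\le1/m$. If $m\mid d$, then $m=m_1\cdots m_r$ with $m_i\mid d_i$. Hence $\Pr(m\mid d)\le\tau_r(m)/m$, where $\tau_r(m)$ counts the ordered factorisations of $m$ into $r$ factors. In particular
$$\Pr(\mathbf d\notin\mathcal T_r)\le\sum_{p>D}\frac{r^2}{p^2}\le \frac{r^2}{D},$$
which proves the first claim.

For $\mathbf d\in\mathcal T_r$ we have $d\,\nu(d)=\sum_{m\mid d}k^{\omega(m)}\nu(m)$. The term $m=1$ gives the sum just treated. The terms $m>1$ add to the mean at most
$$\sum_{\substack{m>1\\ (m,W)=1}}\mu^2(m)\,k^{\omega(m)}\nu(m)\frac{\tau_r(m)}m=\prod_{p>D}\Big(1+\frac{kr}{p(p-k)}\Big)-1\ll_k\frac1D .$$
This proves the second claim. ∎

## 5. Proof of the Theorem

Assume $b>1/\theta$, so that $w<R<N^{1/4}$. By admissibility there is a $v$ with $(Q(v),W)=1$. Let $\sum'$ denote summation over $N<n<2N$ with $n\equiv v\pmod W$. Put
$$y(\mathbf d)=F\Big(\frac{\log d_1}{\log R},\dots,\frac{\log d_k}{\log R}\Big),\qquad f=f_y,\qquad U=\frac NW L_R^k\asymp N(\log N)^k .$$

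**Step 1: the two main sums.** Lemmas 3(a), 2(a) and 4, with $G=F^2$, give
$${\sum}'f(n)^2\le U\big(I(F)+O_k(1/D)+o(1)\big). \tag{2}$$
Next apply Lemmas 3(b), 2(b) and 4, with $r=k+1$ and
$$G=F(t_1,t_2,\dots,t_k)\,F(t_1',t_2,\dots,t_k).$$
Here $\int G=J(F)$, and $XL_R/\varphi(W)\sim\theta N/W$. We obtain
$${\sum}'f(n)^2\,\mathbf 1_{n-h_i\text{ prime}}\ge U\big(\theta J(F)+O_k(1/D)+o(1)\big) \tag{3}$$
for $i=1$, and hence for every $i$ by symmetry.

**Step 2: small prime factors.** Let $D<p<w$. Define coefficients $z$ by
$$z(\mathbf d)=y(d_1,d_2,\dots,d_k)-y(pd_1,d_2,\dots,d_k)\quad\text{if }p\nmid d,$$
and $z(\mathbf d)=0$ if $p\mid d$. Since $F$ is Lipschitz, $z(\mathbf d)\ll_k\log p/\log R$.

If $p\mid n-h_1$, then $\psi_{p,1}(n)=-1$ and $\psi_{p,j}(n)=0$ for $j\neq1$, so $f(n)=f_z(n)$. Apply Lemma 3(a) with $M=pW$, then Lemma 2(a), then Lemma 4 with $G=1$. For large $N$ this gives, uniformly in $p$,
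$${\sum}'f(n)^2\,\mathbf 1_{p\mid n-h_1}\ll_k\frac Up\Big(\frac{\log p}{\log R}\Big)^2+N^{1/2}.$$
The same holds for each $h_i$, and no prime $p\le D$ divides $Q(n)$ when $n\equiv v\pmod W$. Sum over $i$ and $p$, using $\sum_{p<w}(\log p)^2/p\ll(\log w)^2$. We get
$${\sum}'f(n)^2\,\mathbf 1_{n\text{ not rough}}\ll_k\frac U{b^2}+N^{3/4}. \tag{4}$$

**Step 3: proof of (i).** Let $\mathcal S$ be the set counted in (i). Every $n\in(N,2N)$ satisfies
$$k\,\mathbf 1_{n\in\mathcal S}\ \ge\ \sum_{i=1}^k\mathbf 1_{n-h_i\text{ prime}}-1-k\,\mathbf 1_{n\text{ not rough}} .$$
Multiply by $f(n)^2$ and sum. By (2), (3), (4) and Lemma 1,
$$k\sum_{n\in\mathcal S}f(n)^2\ge U\big(\delta+O_k(1/D+1/b^2)+o(1)\big)\ge\tfrac12\delta U. \tag{5}$$
The last inequality holds once $D$ and $b$ are large enough in terms of $k$, and $N$ is large. We now fix $D$ and $b_0(k)$ accordingly.

If $n\in(N,2N)$ is rough, then $\omega(Q(n))\le2bk$, because $0<Q(n)<N^{2k}$. As $|y|\le1$, Mertens' bound gives
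$$|f(n)|\le\prod_{D<p\le R}\Big(1+\sum_{i=1}^k|\psi_{p,i}(n)|\Big)\le2^{2bk}\prod_{D<p\le R}\Big(1+\frac k{p-k}\Big)\ll(\log N)^k .$$
Together with (5), this yields
$$|\mathcal S|\gg U(\log N)^{-2k}\gg N(\log N)^{-k}.$$

**Step 4: proof of (ii).** Put $x=w^{1/(2k)}$. Now let $z(\mathbf d)=1$ if every $d_i\le x$, and $z(\mathbf d)=0$ otherwise. These coefficients are supported on $d<w$. So for every rough $n$,
$$f_z(n)=V:=\sum_{\mathbf d\in\mathcal T_k}z(\mathbf d)\nu(d).$$
Lemma 4 with $G=1$ gives $V\gg(\log N)^k$, provided $D$ was chosen large enough in terms of $k$. By Lemma 3(a) with $M=1$, and Lemma 2(a),
$$V^2\cdot\#\{n\in(N,2N):\ n\text{ rough}\}\le\sum_nf_z(n)^2\le NV+O(N^{1/2}).$$
This proves (ii).

Finally, the inner sum in (1) is nonnegative and $\ll(\log N)^2$ for every $n$, and it is $\gg(\log N)^2$ for $n\in\mathcal S$. So (i) and (ii) give (1). ∎
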